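\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[most]{tcolorbox}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=purple]{hyperref}
\usepackage[capitalize,nameinlink]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcounter{resultctr}
\newenvironment{result}[1]
 {\stepcounter{resultctr}\begin{tcolorbox}[colback=gray!10,colframe=gray!60,boxrule=0.6pt]
  \textbf{Result \theresultctr\ (#1)}\par\smallskip}
 {\end{tcolorbox}}

\newcommand{\eps}{\epsilon}
\newcommand{\tO}{\tilde{O}}
\newcommand{\tOm}{\tilde{\Omega}}
\newcommand{\Contract}{\textsc{Contract}\xspace}
\newcommand{\Search}{\textsc{Search}\xspace}
\newcommand{\slack}{\mathrm{slack}}
\newcommand{\cN}{\mathcal{N}}

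\title{Contraction Framework for Exact Directed Densest Subgraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the exact directed densest subgraph (DDS) problem on graphs with $n$ vertices and $m$ arcs. Since the work of Charikar (2000), the best worst-case bound has come from solving one flow problem for each of the $\Theta(n^2)$ possible ratios between the two sides of a solution. With current flow algorithms this takes $n^2m^{1+o(1)}$ time. We break this barrier, and we show that in memory-constrained settings the directed problem is polynomially harder than the undirected one.
\begin{itemize}
\item For unweighted graphs, we compute an exact DDS deterministically in $n^{2/3}m^{7/6+o(1)}$ time. On sparse graphs this lowers the running time from $n^{3+o(1)}$ to $n^{11/6+o(1)}$, and on dense graphs from $n^{4+o(1)}$ to $n^{3+o(1)}$.
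\item For graphs with polynomially bounded integer weights, the same algorithm takes $n^2m^{1/2+o(1)}$ time.
\item In streaming, every $p$-pass algorithm for $(1-\eps)$-approximate DDS needs $\Omega(\min\{n^2,n/\sqrt{\eps}\}/p)$ bits of memory. So a semi-streaming algorithm for exact DDS needs $\tOm(n)$ passes. The underlying $\Omega(n^2)$ communication bound is optimal.
\end{itemize}
The algorithm compares the flows at two nearby ratios and contracts the graph without losing any optimal solution whose ratio lies between them. If many vertices survive, then a short integer vector lies very close to a quadratic cone. Counting such vectors shows that the contracted graph is small for most ratios.
\end{abstract}

\tableofcontents

\section{Introduction}
Given a directed graph $G=(V,E)$, the \emph{directed densest subgraph} (DDS) problem asks for sets $S,T\subseteq V$ that maximize $|E(S,T)|/\sqrt{|S||T|}$, where $E(S,T)$ is the set of arcs from $S$ to $T$. Kannan and Vinay~\cite{KV99} proposed this objective in 1999 for analyzing web graphs, and they left its complexity open.

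Much of the later work asks how much harder this problem is than the undirected densest subgraph (DS) problem. For approximate solutions, the difference has largely disappeared. For exact solutions, a factor of $n^2$ in the running time has remained.

\paragraph{Flow-based approaches.}
Goldberg~\cite{Gol84} reduced undirected DS to $O(\log n)$ maximum flow computations, which now take $m^{1+o(1)}$ time~\cite{CKL22,BCK23}. Charikar~\cite{Cha00} gave the first polynomial-time algorithm for DDS. Once the ratio $|S|/|T|$ of an optimal pair is known, the problem becomes a linear program, so his algorithm tries all $\Theta(n^2)$ ratios. Khuller and Saha~\cite{KS09} replaced the linear programs with flow computations. This gives a running time of $n^2m^{1+o(1)}$.

\paragraph{Pruning-based approaches.}
Ma, Fang, Cheng, Lakshmanan, Zhang, and Lin~\cite{MFC21} search the ratios by divide and conquer. They use the solution at one ratio to rule out a range of others, and they restrict the graph to suitable cores. This approach and its convex-programming successor~\cite{MFC22} are fast in practice, but their worst-case bound on the number of ratios is still $O(n^2)$. To our knowledge, no better worst-case bound was known. The difficulty is that a graph can have almost optimal solutions for a wide range of ratios at once.

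\paragraph{Sparsification-based approaches.}
For a $(1-\eps)$-approximation, $O(\log n/\eps)$ ratios suffice~\cite{Cha00}, and most arcs can be discarded. Esfandiari, Hajiaghayi, and Woodruff~\cite{EHW16} showed that $\tO(n^{1.5}/\eps^2)$ sampled arcs are enough. Recently, Mitrovi\'c and Pan~\cite{MP26} combined one peeling step with sampling to reduce this to $\tO(n/\eps^2)$. They obtained a single-pass semi-streaming algorithm, and so closed the approximation gap between undirected and directed DS in that model.

This leaves two questions about the regime of high accuracy. Must an exact algorithm pay for a full flow computation at every ratio? And does any real gap between the directed and undirected problems remain? We answer the first question negatively and the second positively.

\subsection{Our results}
Our main contribution is a procedure, \Contract, that shrinks a graph while preserving every optimal solution whose ratio lies in a given interval.
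\begin{result}{\Contract, informal version of \cref{lemma:safe} and \cref{theorem:size}}
Split the possible ratios into intervals of any fixed relative width. For each interval, two flow computations give a contracted graph that preserves all optimal solutions with a ratio in that interval. For an unweighted input, all the contracted graphs together have size at most $n^{2/3}m^{7/6+o(1)}$, no matter how narrow the intervals are.
\end{result}
Applying \Contract recursively gives our main theorem.
\begin{result}{Exact algorithm, \cref{theorem:exact}}
An exact DDS can be computed deterministically in $n^{2/3}m^{7/6+o(1)}$ time in an unweighted graph, and in $n^2m^{1/2+o(1)}$ time in a graph with polynomially bounded positive integer weights.
\end{result}
For unweighted graphs of every density, this saves a factor of at least $n^{1-o(1)}$. On sparse graphs, the whole running time is smaller than the number of ratios that earlier algorithms enumerate.

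We then show that the many ratios are a real obstacle when memory is limited.
\begin{result}{Streaming and communication, \cref{theorem:lower}}
For every sufficiently small $\eps\ge0$, computing a $(1-\eps)$-approximate DDS or its density requires $\Omega(\min\{n^2,n/\sqrt\eps\})$ bits of randomized two-party communication. Hence a $p$-pass streaming algorithm needs $\Omega(\min\{n^2,n/\sqrt\eps\}/p)$ bits of memory.
\end{result}
For exact DDS, sending the whole graph is therefore optimal. In contrast, the exact undirected density can be computed with $\tO(n^{1.5})$ bits, by Goldberg's reduction and the flow protocol of Gholizadeh and Jiang~\cite{GJ25}. The result also shows that the polynomial dependence on $1/\eps$ in the memory of~\cite{MP26} cannot be removed by allowing polylogarithmically many passes.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|l|}
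\hline
Reference & Approximation & Complexity\\ \hline
\multicolumn{3}{|c|}{\textbf{Running time}}\\ \hline
\cite{Cha00} & exact & $O(n^2)$ linear programs\\ \hline
\cite{KS09,MFC21} with \cite{CKL22} & exact & $n^2m^{1+o(1)}$\\ \hline
\textbf{Our work (\cref{theorem:exact})} & exact & $n^{2/3}m^{7/6+o(1)}$, unweighted\\ \hline
\textbf{Our work (\cref{theorem:exact})} & exact & $n^2m^{1/2+o(1)}$, weighted\\ \hline
\multicolumn{3}{|c|}{\textbf{Streaming}}\\ \hline
\cite{MP26} & $1-\eps$ & $\tO(n/\eps^3)$ memory, $1$ pass\\ \hline
\cite{MP26} & $1-\eps$ & $\tO(n/\eps^2)$ memory, $2$ passes\\ \hline
\textbf{Our work (\cref{theorem:lower})} & $1-\eps$ & $\Omega(\min\{n^2,n/\sqrt\eps\}/p)$ memory, $p$ passes\\ \hline
\textbf{Our work (\cref{theorem:lower})} & exact & $\Omega(n^2/p)$ memory, $p$ passes\\ \hline
\end{tabular}
\caption{Earlier bounds and our bounds for directed densest subgraph.}
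\end{table}

\subsection{Related work}
\paragraph{Flow-based works.}
The vertex costs and fractional orientations that we use come from Charikar's linear program and its dual~\cite{Cha00}; see also~\cite{BGM14,SW20}. Recursing on ranges of ratios appears in~\cite{MFC21}. Shrinking a graph between two solved parameter values is familiar from the parametric flow algorithm of Gallo, Grigoriadis, and Tarjan~\cite{GGT89}. That method needs the minimum cuts to be nested. Here they are not, because changing the ratio makes one side cheaper and the other more expensive. We instead use the contraction routine of Nagamochi and Ibaraki~\cite{NI92}, iterated as by Bencz\'ur and Karger~\cite{BK15}.

\paragraph{Memory-constrained works.}
Bahmani, Kumar, and Vassilvitskii~\cite{BKV12} gave an $O(\log n)$-pass algorithm for $(0.5-\eps)$-approximate DDS, together with a multi-pass memory lower bound that is at most linear in $n$. More recent work studies dense subgraphs in the sublinear-memory MPC regime~\cite{MPS26}, with local algorithms~\cite{KLLW26}, and with cut queries~\cite{AFVY26}.

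\paragraph{Related problems.}
Assadi, Ghosh, Loff, Mittal, and Mukhopadhyay~\cite{AGL24} proved that exact $k$-cores and degeneracy need almost $n^{1/3}$ semi-streaming passes. Our hard instance is built from a matrix whose entries are roughly proportional to $1/\sqrt{uv}$. Such matrices are the classical examples separating singular values from normalized edge counts; see Bollob\'as and Nikiforov~\cite{BN04}.

\subsection{An outline of our approach}
\cref{section:framework} presents \Contract and bounds the size of its output. \cref{section:exact} derives the exact algorithm, and \cref{section:lower} proves the lower bound. In this outline, the graph is unweighted and the two sides of an optimal solution have comparable sizes.

\subsubsection{Contracting between two ratios}
Fix a target density $D$. For a parameter $z$, give every source capacity $D/(2z)$ and every target capacity $Dz/2$. One flow computation either finds a subgraph of density above $D$, or splits every arc between its endpoints within these capacities.

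Suppose that the second outcome occurs at two values $z_1,z_2$ of relative distance $\theta$. Let $(S^*,T^*)$ have density at least $D$, with $\sqrt{|S^*|/|T^*|}$ between $z_1$ and $z_2$. Its total capacity, as a function of $z$, is minimized between these two values. So at both of them, the capacity exceeds the number of arcs by only $O(\theta^2m)$. The solution can therefore waste very little capacity on arcs that leave it. This makes it a small cut in an \emph{undirected} graph that we read off from the two flows. We contract the highly connected parts of that graph.

\subsubsection{Counting the surviving vertices}
After the contraction, a typical block of vertices exchanges very little fractional flow with the others. Its capacity is then almost an integer, and it is almost the same integer at $z_1$ and at $z_2$. If $k$ blocks survive, one of them also has only $O(n/k)$ vertices.

Let this block have $s$ sources and $t$ targets, and let $e$ be the integer. The vector $(s,t,e)$ lies in a thin box along the cone $e=D\sqrt{st}$, of volume about $\theta^3n^2m/k$. If integer vectors behaved randomly, about $\theta^2n^2m/k$ of the $1/\theta$ intervals would have such a vector. The smaller of these two numbers is at most $(n^2m/k)^{1/3}$. We prove that this prediction holds up to a factor of $n^{o(1)}$, for every $D$ and every $k\le\sqrt m$. A graph on $k$ blocks has size $O(\min\{m,k^2\})$, so the total size is largest at $k=\sqrt m$, where it is $n^{2/3}m^{7/6}$.

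\subsubsection{Hiding a bit in every pair of sizes}
For the lower bound, we build a graph in which $\Theta(n^2)$ pairs of prefixes $(\{1,\dots,s\},\{1,\dots,t\})$ are all within $O(1)$ arcs of being optimal. Each player can change the arc count of every such pair independently. A pair beats a fixed threshold only if both players raise its count, and we show that other pairs of sets never do. This encodes set disjointness.

\subsection{Open problems}
We do not know whether our running times are optimal. In particular, it is open whether exact DDS can be computed in $n^{2+o(1)}$ time on dense graphs, or in almost-linear time in general. It is also open whether $\tO(1/\sqrt\eps)$ passes suffice for a $(1-\eps)$-approximation when the memory is $\tO(n)$, independent of $\eps$.

\section{Preliminaries}
\subsection{Definitions}
\paragraph{Bipartite representation.}
For the algorithm, the input has $n$ vertices, none isolated, and $m\le n^2$ distinct arcs. The arcs have positive integer weights of total $M\le n^{O(1)}$. An unweighted graph has $M=m$. We take two copies $L$ and $R$ of the vertex set, and turn each arc $(u,v)$ into an edge between $u\in L$ and $v\in R$.

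\paragraph{Directed densest subgraph.}
For $X\subseteq L\cup R$, let $s(X)=|X\cap L|$ and $t(X)=|X\cap R|$, and let $e(X)$ be the weight of the edges inside $X$. If $s(X),t(X)\ge1$, define
\[
\rho(X)=\frac{e(X)}{\sqrt{s(X)t(X)}},\qquad z(X)=\sqrt{\frac{s(X)}{t(X)}}.
\]
A DDS is a set of maximum density $\rho^*$. Note that $1\le\rho^*\le M$.

\paragraph{Costs.}
Given a target density $D\in[1,M]$ and $z>0$, let
\[
c_z(s,t)=\frac D2\left(\frac sz+tz\right),\qquad c_z(X)=c_z(s(X),t(X)).
\]
We call $X$ \emph{violated} at $z$ if $e(X)>c_z(X)$.

\paragraph{Instances.}
An \emph{instance} $H$ is a family of disjoint nonempty subsets of $L\cup R$, called \emph{blocks}. The blocks need not cover $L\cup R$. A set is \emph{compatible} with $H$ if it is a union of blocks. We store $s(A)$, $t(A)$, and $e(A)$ for each block $A$. For distinct blocks $A$ and $B$, we store the total weight $w(A,B)$ between them whenever it is positive, and we call $\{A,B\}$ an edge of $H$. An instance with $k$ blocks has size $O(\min\{m,k^2\})$. The \emph{initial instance} consists of all singletons.

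\paragraph{Orientations.}
An \emph{orientation} of $H$ at $z$ consists of numbers $x(A,B)\ge0$, for distinct blocks $A$ and $B$, such that $x(A,B)+x(B,A)=w(A,B)$ and
\[
\slack(A):=c_z(A)-e(A)-\sum_{B\neq A}x(A,B)\ \ge\ 0\qquad\text{for every block }A.
\]
Summing over the blocks of a compatible set $X$ gives
\begin{equation}\label{eq:identity}
c_z(X)-e(X)=\sum_{A\subseteq X}\slack(A)+\sum_{A\subseteq X,\ B\not\subseteq X}x(A,B).
\end{equation}

\paragraph{Streaming and communication.}
A $p$-pass streaming algorithm reads the arcs $p$ times in an adversarial order, and computes its answer from its final memory. It is \emph{semi-streaming} if it uses $\tO(n)$ bits. In the two-party model, the arcs are partitioned between Alice and Bob, and Bob gives the answer. Randomized algorithms and protocols must succeed with probability at least $2/3$.

\subsection{Folklore lemmas}
\begin{lemma}\label{lemma:cost}
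Every violated set has density greater than $D$. Moreover, if $z$ and $z(X)$ are within a factor of $1+\theta$ of each other, then $c_z(X)\le(1+\theta^2/2)\,D\sqrt{s(X)t(X)}$.
\end{lemma}
\begin{proof}
A violated set contains an edge, so it meets both sides. Let $r\ge1$ be the larger of $z/z(X)$ and $z(X)/z$. Then $c_z(X)=D\sqrt{s(X)t(X)}\,\bigl(1+(r-1)^2/(2r)\bigr)$, which gives both claims.
\end{proof}

\begin{lemma}\label{lemma:flow}
Consider an instance $H$ and rationals $D,z$ with $O(\log n)$ bits. In deterministic time $n^{o(1)}$ times the size of $H$, we can find either an orientation of $H$ at $z$ or a compatible set that is violated at $z$.
\end{lemma}
\begin{proof}
If a single block is violated, return it. Otherwise, build a network with a node for each edge and each block. The source sends up to $w(A,B)$ to the node of $\{A,B\}$. That node has arcs of capacity $M+1$ to $A$ and $B$. Each block $A$ sends up to $c_z(A)-e(A)$ to the sink. A flow that saturates the source arcs is an orientation. If there is none, the blocks on the source side of a minimum cut form a violated set.

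After scaling, the capacities are integers of size $n^{O(1)}$. A maximum flow in a network with $m'$ arcs and polynomially bounded integer capacities can be found deterministically in $m'n^{o(1)}$ time~\cite{BCK23}.
\end{proof}

\begin{lemma}[\cite{NI92,BK15}]\label{lemma:NI}
Consider an undirected graph with nonnegative weights and a number $\sigma>0$. In near-linear deterministic time, we can partition its nodes into $\ell$ parts so that no cut of weight at most $\sigma$ splits a part, and the total weight between parts is at most $2\sigma(\ell-1)$.
\end{lemma}
\begin{proof}
Let the current graph have $k$ nodes, and compute a maximum adjacency order. For an edge $uv$ with $u$ before $v$, let $q(uv)$ be the weight from $v$ to the nodes up to and including $u$. Nagamochi and Ibaraki~\cite{NI92} show that the order takes near-linear time to compute, and that every cut separating $u$ from $v$ has weight at least $q(uv)$.

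Contract all edges with $q>\sigma$. This preserves every cut of weight at most $\sigma$, and the remaining weight is at most $\sigma(k-1)$. If the resulting partition does not satisfy the required bound, then $k-1$ has at least halved, and we repeat.
\end{proof}

We also need to count integer points near the graph of a square root. The next bound is classical; see~\cite{BS94} for general curves.
\begin{lemma}\label{lemma:lattice}
Let $D,U\ge1$ and $\delta>0$. The number of integer pairs $(u,e)$ with $U\le u\le2U$ and $|D\sqrt u-e|\le\delta$ is $O(\delta U+D^{1/3}\sqrt U)$.
\end{lemma}
\begin{proof}
Let $\lambda=DU^{-3/2}$, so that the claimed bound is $O(U\delta+U\lambda^{1/3})$. Let $J=\lfloor\min\{1/(4\delta),\lambda^{-1/3}\}\rfloor$. If $J=0$, the trivial bound $(U+1)(2\delta+1)$ suffices.

Otherwise, each $u$ belongs to at most one pair. If it does, then $\bigl|\sum_{j=0}^{J-1}\exp(2\pi ijD\sqrt u)\bigr|^2\ge J^2/2$, since all terms lie in a quarter of the unit circle. Sum this square over all integers $u\in[U,2U]$ and expand it. The number of pairs is at most
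\[
\frac{2(U+1)}J+\frac4J\sum_{j=1}^{J-1}\Bigl|\sum_u\exp(2\pi ijD\sqrt u)\Bigr|.
\]
Van der Corput's test~\cite[Theorem 2.2]{GK91} states that if $|\phi''|=\Theta(\lambda')$ on $[U,2U]$, then $|\sum_u\exp(2\pi i\phi(u))|=O(U\sqrt{\lambda'}+1/\sqrt{\lambda'})$. Applying it with $\lambda'=j\lambda$ bounds the count by $O(U/J+U\sqrt{J\lambda}+1/\sqrt{J\lambda})$. Finally, $U/J=O(U\delta+U\lambda^{1/3})$, $U\sqrt{J\lambda}\le U\lambda^{1/3}$, and $1/\sqrt{J\lambda}\le U/J+\sqrt U$.
\end{proof}

\section{Contraction framework for directed DS}\label{section:framework}
Reversing all arcs exchanges the two sides, so it will be enough to consider $z\le1$. Throughout this section, we fix $D\in[1,M]$ and two powers of two, a \emph{scale} $\zeta\le1/2$ and a \emph{width} $\theta\le1$. They split $[\zeta,2\zeta]$ into the $1/\theta$ \emph{intervals}
\[
I=[z_1,z_2]=[\zeta r,\ \zeta(r+\theta)],\qquad r\in\{1,1+\theta,\dots,2-\theta\}.
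\]
We also set
\[
\Lambda=\min\{M,\ 2\zeta Dn\},\qquad\sigma=\theta^2\Lambda .
\]

\subsection{Contracting between two orientations}
\Contract is given as \cref{alg:contract}. Its auxiliary graph $Y$ has one extra node $o$, which stands for everything outside the solution.

\begin{algorithm}[h]
\caption{(\Contract) Shrinks an instance for one interval of ratios}\label{alg:contract}
\textbf{Input:} instance $H$, parameters $D,\zeta,\theta$, interval $I=[z_1,z_2]$
\begin{algorithmic}[1]
\For{$i=1,2$}
 \State apply \cref{lemma:flow} to $H$ at $z_i$
 \If{a violated set is found} \Return that set \EndIf
 \State $x_i,\slack_i\gets$ the orientation found and its slacks
\EndFor
\State $x\gets x_1+x_2$
\State $Y\gets$ the undirected graph on the blocks and a new node $o$, with weights
\Statex \qquad $y(A,B)=\min\{x(A,B),x(B,A)\}$ \ and \ $y(A,o)=\slack_1(A)+\slack_2(A)$
\State partition the nodes of $Y$ by \cref{lemma:NI} with parameter $\sigma$
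\State discard the part containing $o$, and merge each other part into one block
\State \Return the resulting instance
\end{algorithmic}
\end{algorithm}

\begin{lemma}[Dense sets survive]\label{lemma:safe}
Consider a set $X$ that is compatible with $H$ and has $\rho(X)\ge D$ and $z(X)\in I$. If \Contract returns an instance, then $X$ is compatible with it.
\end{lemma}
\begin{proof}
Write $s=s(X)$ and $t=t(X)$. We have $D\sqrt{st}\le e(X)\le M$ and $D\sqrt{st}=Dz(X)t\le2\zeta Dn$. Hence $D\sqrt{st}\le\Lambda$. Since $z_2\le(1+\theta)z_1$, \cref{lemma:cost} gives
\[
c_{z_i}(X)-e(X)\le\frac{\theta^2}{2}D\sqrt{st}\le\frac\sigma2\qquad\text{for }i=1,2.
\]
Add the two copies of \eqref{eq:identity}. As $y(A,B)\le x(A,B)$, the blocks of $X$ form a cut of weight at most $\sigma$ in $Y$, with $o$ on the other side. By \cref{lemma:NI}, this cut splits no part. So $X$ is a union of parts that avoid $o$.
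\end{proof}

Next, we show that a large output forces an arithmetic coincidence. A \emph{$k$-witness} for $I$ is an integer triple $(s,t,e)$ such that
\[
0\le s,t\le n,\qquad(s,t)\ne(0,0),\qquad t\le\frac{4n}k,\qquad0\le e\le\frac{4M}k,
\]
and
\[
|c_{z_i}(s,t)-e|\le16\sigma\qquad\text{for }i=1,2.
\]
This definition does not refer to the edges of the graph. Note that a $k$-witness is also a $k'$-witness for every $k'\le k$.

\begin{lemma}[Many blocks give a witness]\label{lemma:witness}
If \Contract returns an instance with $k\ge1$ blocks, then $I$ has a $k$-witness.
\end{lemma}
\begin{proof}
Say that an edge $\{A,B\}$ of $H$ is \emph{owned} by $A$ if $x(A,B)>x(B,A)$, with ties broken arbitrarily. For a new block $P$, let $y_P$ be the weight in $Y$ of the edges that leave its part. Let $e_P$ be $e(P)$ plus the weight of the edges of $H$ that leave $P$ and are owned by a block inside $P$. This is an integer.

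Consider an edge $\{A,B\}$ with $A\subseteq P$ and $B\not\subseteq P$, and let $i\in\{1,2\}$. If $B$ owns the edge, then $0\le x_i(A,B)\le y(A,B)$. If $A$ owns it, then $0\le w(A,B)-x_i(A,B)\le y(A,B)$. Also $0\le\slack_i(A)\le y(A,o)$. Applying \eqref{eq:identity} to $P$ therefore gives
\[
|c_{z_i}(P)-e_P|\le y_P .
\]
There are $k+1$ parts, so $\sum_Py_P\le4\sigma k$ by \cref{lemma:NI}. Moreover, $\sum_Pe_P\le M$ and $\sum_Pt(P)\le n$. Hence each of the conditions $y_P\le16\sigma$, $e_P\le4M/k$, and $t(P)\le4n/k$ fails for at most $k/4$ blocks. Some block $P$ satisfies all three, and $(s(P),t(P),e_P)$ is a $k$-witness.
\end{proof}

\subsection{Counting intervals with a witness}
Let $\cN(k)$ be the number of intervals that have a $k$-witness. For a triple $(s,t,e)$, define
\[
a=\frac{Ds}{2\zeta},\qquad b=\frac{Dt\zeta}2,\qquad h(r)=\frac ar+br .
\]
Then $c_{\zeta r}(s,t)=h(r)$. Suppose that the triple is a witness for $[\zeta r,\zeta(r+\theta)]$. Subtracting the conditions at the two endpoints gives
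\begin{equation}\label{eq:balance}
\left|\frac{h(r+\theta)-h(r)}\theta\right|=\left|b-\frac a{r(r+\theta)}\right|\le32\theta\Lambda .
\end{equation}
Our first bound uses only this inequality, so it does not depend on the weights.

\begin{lemma}[Bound for arbitrary weights]\label{lemma:count1}
For $1\le k\le2n$, we have $\cN(k)=O(n^2/k)$.
\end{lemma}
\begin{proof}
If $\theta\ge1/(256n)$, there are only $O(n)$ intervals. Otherwise, divide \eqref{eq:balance} by $D\zeta/2$ and use $\Lambda\le2\zeta Dn$ to get
\[
\left|t-\frac s{z_1z_2}\right|\le128\theta n<\frac12 .
\]
Since $z_1z_2\le1$ and $(s,t)\ne(0,0)$, this forces $t\ge1$, $1\le s\le3t/2$, and $s/(z_1z_2)\ge t/2$.

Fix $s$ and $t$. Moving to the next interval multiplies $z_1z_2$ by $(r+2\theta)/r\ge1+\theta$. So the values $s/(z_1z_2)$ of any two intervals satisfying the displayed inequality differ by at least $\theta t/2$. There are therefore at most $1+512n/t$ such intervals. Summing over $s\le3t/2$ and $t\le4n/k$ proves the lemma.
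\end{proof}

The second bound also uses the fact that $e$ is an integer.

\begin{lemma}[Bound for small total weight]\label{lemma:count2}
Let $K=(n^2M)^{1/3}$. For $1\le k\le\sqrt m$, we have $\cN(k)\le n^{o(1)}K/k^{1/3}$.
\end{lemma}
\begin{proof}
We may assume that $\theta\le k^{1/3}/K$, since there are only $1/\theta$ intervals. We may also assume that $n$ is larger than a fixed constant. From $k^2\le m\le\min\{n^2,M\}$ and $2\zeta\le1$ we get
\begin{equation}\label{eq:basic}
k^{4/3}\le K,\qquad\theta\le\frac1k,\qquad\theta^2\le n^{-4/3}\le\frac1{256n},\qquad\frac{\Lambda^3}{D^2}\le M(2\zeta n)^2\le K^3 .
\end{equation}

\paragraph{The mass of a witness.}
Let $\mu=a+b$. On $[1,2]$ we have $\mu/2\le h\le2\mu$. Since $(s,t)\ne(0,0)$, we have $\mu\ge D\zeta/2\ge\Lambda/(4n)$, and so $16\sigma\le\mu/4$ by \eqref{eq:basic}. Every witness thus satisfies
\[
\mu/4\le e\le9\mu/4 .
\]
In particular, a pair $(s,t)$ extends to a witness for at most $9\mu/4$ values of $e$.

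We claim that $\mu=O(\Lambda/k)$. If $\Lambda=M$, this follows from $\mu\le4e\le16M/k$. If $\Lambda=2\zeta Dn$, then $t\le4n/k$ gives $b\le\Lambda/k$. In that case \eqref{eq:balance} gives $a\le4(b+32\theta\Lambda)$, which is $O(\Lambda/k)$ because $\theta\le1/k$.

\paragraph{Unbalanced witnesses.}
Suppose that $a\le b/2$ or $a\ge8b$. Then $h'(r)=b-a/r^2$ has constant sign on $[1,2]$, and $|h'|\ge\mu/9$. By \eqref{eq:balance}, $\mu=O(\theta\Lambda)$.

For a fixed triple, the values $r\in[1,2]$ with $|h(r)-e|\le16\sigma$ form a range of length $O(\sigma/\mu)$. This range contains both endpoints of at most $O(\sigma/(\theta\mu))=O(\theta\Lambda/\mu)$ intervals. Summing over $e$, each pair $(s,t)$ accounts for $O(\theta\Lambda)$ intervals.

The bound on $\mu$ gives $s=O(\theta\Lambda\zeta/D)$ and $t=O(\theta\Lambda/(D\zeta))$, and both bounds are $O(\theta n)$. So there are $O(\theta^2\Lambda^2/D^2+\theta n)$ nonzero pairs. Using \eqref{eq:basic} and $k\le n$, the number of intervals with an unbalanced witness is
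\[
O\left(\theta^3K^3+\theta^2nM\right)=O\left(k+\frac{k^{2/3}K}n\right)=O\left(\frac K{k^{1/3}}\right).
\]

\paragraph{Balanced witnesses.}
Now suppose that $b/2<a<8b$. Then $s,t\ge1$ and $a,b=\Theta(\mu)$. Define $g(r)=\sqrt{br}-\sqrt{a/r}$. On $[1,2]$ we have
\[
h(r)=D\sqrt{st}+g(r)^2,\qquad g'(r)=\Theta(\sqrt\mu).
\]
By \eqref{eq:balance} and the mean value theorem, $|2gg'|\le32\theta\Lambda$ at some point of $[r,r+\theta]$. Hence
\[
|g(r)|=O\bigl(\theta\Lambda/\sqrt\mu+\theta\sqrt\mu\bigr)=O\bigl(\theta\Lambda/\sqrt\mu\bigr).
\]
Let $\Gamma=e-D\sqrt{st}$ and $\delta=\max\{|\Gamma|,\sigma\}$. The witness condition says that $|g(r)^2-\Gamma|\le16\sigma$. Therefore
\begin{equation}\label{eq:delta}
\theta^2\Lambda\le\delta=O(\theta^2\Lambda^2/\mu).
\end{equation}

We first bound the number of intervals served by one triple. The reals $v$ with $|v^2-\Gamma|\le16\sigma$ form at most two ranges. Their total length is $O(\sqrt\sigma)$ if $|\Gamma|\le32\sigma$, and $O(\sigma/\sqrt{|\Gamma|})$ otherwise. In both cases it is $O(\sigma/\sqrt\delta)$. The values $g(r)$ of consecutive intervals are $\Theta(\theta\sqrt\mu)$ apart. So the triple is a witness for at most
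\[
2+O\left(\frac\sigma{\theta\sqrt{\delta\mu}}\right)=O\left(\frac{\theta\Lambda}{\sqrt{\delta\mu}}\right)
\]
intervals, where the last step uses the upper bound in \eqref{eq:delta}.

Next, group the triples by the values of $\mu$ and $\delta$ up to a factor of two. There are $O(\log^2n)$ groups, because $\Lambda/(4n)\le\mu=O(\Lambda)$. Within one group, the product $u=st=4ab/D^2$ is $\Theta(\mu^2/D^2)$, and $|D\sqrt u-e|=O(\delta)$. By \cref{lemma:lattice}, there are $O(\delta\mu^2/D^2+\mu/D^{2/3})$ possible pairs $(u,e)$. By the divisor bound~\cite[Theorem 315]{HW08}, each $u\le n^2$ has $n^{o(1)}$ factorizations $u=st$.

Up to a factor of $n^{o(1)}$, the number of intervals served by the group is therefore
\[
\frac{\theta\Lambda\sqrt\delta\,\mu^{3/2}}{D^2}+\frac{\theta\Lambda\sqrt\mu}{\sqrt\delta\,D^{2/3}}
=O\left(\frac{\theta^2\Lambda^2\mu}{D^2}+\frac{\sqrt{\Lambda\mu}}{D^{2/3}}\right)
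=O\left(\frac{\theta^2K^3}k+\frac K{\sqrt k}\right).
\]
The first step uses both sides of \eqref{eq:delta}. The second uses $\mu=O(\Lambda/k)$ and \eqref{eq:basic}. As $\theta\le k^{1/3}/K$, the result is $O(K/k^{1/3})$.
\end{proof}

We can now bound the total output of \Contract. Let
\[
\mathcal T=\min\left\{(n^2M)^{1/3}m^{5/6},\ n^2m^{1/2}\right\}.
\]
\begin{theorem}\label{theorem:size}
Fix $D$, $\zeta$, and $\theta$. Run \Contract at most once for each interval, on arbitrary instances of the input graph. Then the nonempty instances returned have total size at most $n^{o(1)}\mathcal T$.
\end{theorem}
\begin{proof}
Consider an interval whose output has $k_I\ge1$ blocks. Let $k$ be the largest power of two that is at most $\min\{k_I,\sqrt m\}$. The output has size $O(k^2)$, and the interval has a $k$-witness by \cref{lemma:witness}. So the total size is $O(\sum_kk^2\cN(k))$, where the sum is over powers of two $k\le\sqrt m$. By \cref{lemma:count1,lemma:count2}, each term is at most $n^{o(1)}\min\{Kk^{5/3},n^2k\}\le n^{o(1)}\mathcal T$.
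\end{proof}

\section{Exact algorithm}\label{section:exact}
We apply \Contract recursively, halving the interval each time. Every call works on the instance produced by its parent. Let $\eta=1/(8M^2n^2)$.

\begin{algorithm}[h]
\caption{(\Search) Looks for a set of density greater than $D$ with its ratio in $I$}\label{alg:search}
\textbf{Input:} instance $H$, parameters $D,\zeta,\theta$, interval $I$
\begin{algorithmic}[1]
\State run $\Contract(H,D,\zeta,\theta,I)$
\If{it returns a violated set} report that set and stop the whole search \EndIf
\State $H'\gets$ the returned instance
\If{$H'$ has a block and $\theta^2/2>\eta$}
 \For{each of the two halves $I'$ of $I$} run $\Search(H',D,\zeta,\theta/2,I')$ \EndFor
\EndIf
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lemma:decide}
Consider a rational $D\in[1,M]$ with $O(\log n)$ bits. In deterministic time $n^{o(1)}\mathcal T$, we can either find a set of density greater than $D$ or conclude that $\rho^*\le(1+\eta)D$.
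\end{lemma}
\begin{proof}
For each scale $\zeta=2^{-j}$ with $1\le j\le\lceil\log_2n\rceil$, run \Search on the initial instance with $\theta=1$ and $I=[\zeta,2\zeta]$. Do the same for the reversed graph. Any reported set has density greater than $D$, by \cref{lemma:cost}.

Suppose that $\rho^*>(1+\eta)D$ and that no set is reported. In one of the two graphs, some DDS $X^*$ has $z(X^*)\in[1/\sqrt n,1]$. Follow a chain of nested intervals containing $z(X^*)$, starting from the root at its scale. By \cref{lemma:safe}, $X^*$ is compatible with every instance along this chain. These instances are thus nonempty, and the recursion reaches a call with $\theta^2/2\le\eta$. In that call, \cref{lemma:cost} gives
\[
c_{z_1}(X^*)\le(1+\eta)D\sqrt{s(X^*)t(X^*)}<e(X^*).
\]
By \eqref{eq:identity}, there is no orientation at $z_1$. So \Contract returns a violated set, a contradiction.

For the running time, note that all interval endpoints have $O(\log n)$ bits and that instances store only integers. By \cref{lemma:flow,lemma:NI}, each call takes $n^{o(1)}$ time per unit of its input size. The $O(\log n)$ root calls have inputs of size $O(m)=O(\mathcal T)$. The input of every other call is a nonempty output of its parent, and each output is used at most twice. There are $O(\log n)$ scales and $O(\log n)$ widths, so \cref{theorem:size} bounds the total time by $n^{o(1)}\mathcal T$. To list the vertices of a reported set, we undo the contractions on the current recursion path.
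\end{proof}

\begin{theorem}\label{theorem:exact}
There is a deterministic algorithm that computes an exact DDS in time
\[
n^{o(1)}\cdot\min\left\{(n^2M)^{1/3}m^{5/6},\ n^2m^{1/2}\right\}.
\]
In particular, it takes $n^{2/3}m^{7/6+o(1)}$ time on unweighted graphs.
\end{theorem}
\begin{proof}
The algorithm is a binary search on $D$.

\paragraph{Algorithm description.}
Start with $D_{\rm lo}=1$ and $D_{\rm hi}=M$, and let $X$ consist of the endpoints of one edge. While $D_{\rm hi}-D_{\rm lo}>\eta$, apply \cref{lemma:decide} to the midpoint $D$. If it finds a set, replace $X$ by that set and let $D_{\rm lo}=D$. Otherwise, let $D_{\rm hi}=D$. At the end, return $X$.

\paragraph{Algorithm correctness.}
We always have $\rho(X)\ge D_{\rm lo}\ge1$ and $\rho^*\le(1+\eta)D_{\rm hi}$. So at the end, $\rho^*\le(1+\eta)^2\rho(X)$. Suppose that a set $X^*$ is denser than $X$. Then
\[
\frac{\rho(X^*)^2}{\rho(X)^2}=\frac{e(X^*)^2s(X)t(X)}{e(X)^2s(X^*)t(X^*)}
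\]
is a fraction greater than one whose denominator is at most $M^2n^2$. It is therefore at least $1+8\eta$. Since $1+8\eta>(1+\eta)^4$, this is a contradiction.

\paragraph{Algorithm time complexity.}
There are $O(\log(M/\eta))=O(\log n)$ iterations, and every midpoint has $O(\log n)$ bits. Each iteration takes $n^{o(1)}\mathcal T$ time.
\end{proof}

\section{Streaming and communication lower bound}\label{section:lower}
We reduce from set disjointness, in which Alice and Bob hold subsets of a universe of size $\ell$ and must decide whether they intersect. This problem needs $\Omega(\ell)$ bits of randomized communication~\cite{KS92,Raz92}. We first encode $N^2$ bits in a weighted bipartite graph with $2N$ vertices on each side, and then remove the weights. We write $[j]=\{1,\dots,j\}$.

\subsection{A graph with quadratically many near-optimal solutions}
Fix an integer $N\ge1$, and let $D=768N$. Define
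\[
f(x)=\begin{cases}x(3N-x)/(2N^{3/2})&\text{if }0\le x\le N,\\ \sqrt x&\text{if }N\le x\le2N.\end{cases}
\]
This function is continuously differentiable, and
\begin{equation}\label{eq:f}
f(x)\le\sqrt x,\qquad\frac1{\sqrt{8N}}\le f'(x)\le\frac3{2\sqrt N},\qquad f''(x)\le-\frac1{12N^{3/2}}\ \ (x\ne N).
\end{equation}
For $x\le N$, the first inequality is $3v-v^3\le2$ with $v=\sqrt{x/N}$.

Let $\varphi_u=f(u)-f(u-1)$ for $u\in[2N]$. For $S\subseteq[2N]$, let $F(S)=\sum_{u\in S}\varphi_u$. Let $\tau(S)$ be the number of indices $u\in[2N]$ for which exactly one of $u$ and $u+1$ lies in $S$. Then $\tau(S)\le2|S|$, and $\tau(S)=1$ exactly when $S$ is a nonempty prefix $[s]$.

\begin{lemma}[Scattered sets lose weight]\label{lemma:scatter}
Every nonempty $S\subseteq[2N]$ satisfies
\[
F(S)\le f(|S|)-\frac{\tau(S)^2-1}{96N^{3/2}}.
\]
\end{lemma}
\begin{proof}
Call a pair $u<u'$ an inversion if $u\notin S$ and $u'\in S$. In the indicator vector of $S$, exactly $j=\lfloor\tau(S)/2\rfloor$ runs of zeros are followed by a run of ones. So there are at least $j(j+1)/2\ge(\tau(S)^2-1)/8$ inversions.

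We can turn $S$ into $[|S|]$ by adjacent swaps, each of which removes one inversion. By \eqref{eq:f}, each swap increases $F$ by $\varphi_u-\varphi_{u+1}\ge1/(12N^{3/2})$. The final value is $f(|S|)$.
\end{proof}

Let $Q=\{N+1,\dots,2N\}^2$, and let $\alpha$ and $\beta$ be the indicator functions of Alice's and Bob's subsets of $Q$. For integers $0\le s,t\le2N$, define
\[
\Phi_0(s,t)=\lfloor Df(s)f(t)\rfloor-2\cdot\mathbf 1_Q(s,t),\qquad\Phi=\Phi_0+2\alpha+2\beta .
\]
For a function $\Psi$ on this grid, write
\[
\nabla\Psi(u,v)=\Psi(u,v)-\Psi(u-1,v)-\Psi(u,v-1)+\Psi(u-1,v-1).
\]
Our graph has a copy of $[2N]$ on each side, and the edge $(u,v)$ has weight $w(u,v)=\nabla\Phi(u,v)$. Write $e(S,T)$ for the weight between a left set $S$ and a right set $T$. By telescoping, $e([s],[t])=\Phi(s,t)$.

The weight splits as $w=w_0+w_A+w_B$, where
\[
w_0=\nabla\Phi_0-8,\qquad w_A=4+2\nabla\alpha,\qquad w_B=4+2\nabla\beta .
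\]
The integers $w_A$ and $w_B$ lie in $[0,8]$. By \eqref{eq:f}, we have $96\le D\varphi_u\varphi_v\le1728$. Also $|\nabla\Phi_0(u,v)-D\varphi_u\varphi_v|\le6$. So $w_0$ is an integer in $[82,1726]$.

\begin{lemma}[The density detects an intersection]\label{lemma:gap}
If the two subsets are disjoint, the maximum density is at most $D$. Otherwise, it is at least $D\bigl(1+1/(1536N^2)\bigr)$.
\end{lemma}
\begin{proof}
If $(s,t)$ lies in both subsets, then $\Phi(s,t)\ge D\sqrt{st}+1$. The pair $([s],[t])$ then has density at least $D+1/(2N)$, as claimed.

Now suppose that the subsets are disjoint. Let $\xi(s,t)=\Phi(s,t)-Df(s)f(t)$. Then $-3\le\xi\le0$, and $\xi$ vanishes when $s=0$ or $t=0$. Consider nonempty sets $S$ and $T$ of sizes $s$ and $t$. Summation by parts in both coordinates gives
\[
\sum_{u\in S,\,v\in T}\nabla\xi(u,v)=\sum_{u,v\in[2N]}\xi(u,v)\bigl(\mathbf 1_S(u)-\mathbf 1_S(u+1)\bigr)\bigl(\mathbf 1_T(v)-\mathbf 1_T(v+1)\bigr).
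\]
Therefore
\begin{equation}\label{eq:error}
e(S,T)\le DF(S)F(T)+3\tau(S)\tau(T).
\end{equation}
By \cref{lemma:scatter}, $F(S)\le\sqrt s$ and $F(T)\le\sqrt t$. We show that $e(S,T)\le D\sqrt{st}$ in each of three cases.
\begin{itemize}
\item Both sets are prefixes. Then $e(S,T)=\Phi(s,t)\le Df(s)f(t)\le D\sqrt{st}$.
\item One set has size at most $N/4$, say $S$. Then $F(S)\le3s/(2\sqrt N)\le\frac34\sqrt s$. So the first term of \eqref{eq:error} is at most $D\sqrt{st}-192N\sqrt{st}$. The second term is at most $12st\le24N\sqrt{st}$.
\item Both sizes exceed $N/4$, and $\tau=\max\{\tau(S),\tau(T)\}\ge2$. Say $\tau=\tau(S)$. By \cref{lemma:scatter}, the first term of \eqref{eq:error} is at most
\[
D\sqrt{st}-D\sqrt t\cdot\frac{\tau^2-1}{96N^{3/2}}\le D\sqrt{st}-4(\tau^2-1).
\]
The second term is at most $3\tau^2\le4(\tau^2-1)$.\qedhere
\end{itemize}
\end{proof}

\subsection{Full lower bound}
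Let $W=1750$. Replace each vertex $u$ by copies $(u,i)$ for $i\in\mathbb Z_W$. A \emph{shift} $j$ of the edge $(u,v)$ is the matching that consists of the arcs from $(u,i)$ to $(v,i+j)$, for all $i$. Alice takes the shifts $0,\dots,w_0+w_A-1$ of each edge, and Bob takes the shifts $1734,\dots,1733+w_B$. These are $w(u,v)$ distinct shifts, and each player can build their own without communication. The result is a simple unweighted directed graph on $4WN$ vertices, which we call the \emph{lift}.

\begin{lemma}[Removing the weights]\label{lemma:lift}
The lift has the same maximum density as the weighted graph.
\end{lemma}
\begin{proof}
Let $\rho$ be the maximum density of the weighted graph. Taking all copies of an optimal pair gives density $\rho$ in the lift.

Conversely, consider a pair $(S',T')$ in the lift. We may assume that $S'$ contains only left copies and $T'$ only right copies. Let $x_u$ be the fraction of the copies of $u$ that lie in $S'$, and define $y_v$ in the same way for $T'$. For $r\in(0,1]$, let $S_r=\{u:x_u\ge r\}$ and $T_r=\{v:y_v\ge r\}$. Every shift is a matching, so
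\begin{align*}
|E(S',T')|&\le W\sum_{u,v}w(u,v)\min\{x_u,y_v\}=W\int_0^1e(S_r,T_r)\,dr\\
&\le W\rho\int_0^1\sqrt{|S_r||T_r|}\,dr\le\rho\sqrt{|S'||T'|},
\end{align*}
where the last step is the Cauchy--Schwarz inequality.
\end{proof}

\begin{theorem}\label{theorem:lower}
There is a constant $\eps_0>0$ such that the following holds for all $\eps\in[0,\eps_0]$ and all sufficiently large $n$. Consider the task of outputting either a pair of density at least $(1-\eps)\rho^*$, or a number in $[(1-\eps)\rho^*,\rho^*]$, for an unweighted directed graph on $n$ vertices.
\begin{enumerate}
\item Every randomized two-party protocol for this task uses $\Omega(\min\{n^2,n/\sqrt\eps\})$ bits.
\item Every randomized $p$-pass streaming algorithm for this task uses $\Omega(\min\{n^2,n/\sqrt\eps\}/p)$ bits of memory.
\end{enumerate}
For $\eps=0$, the minimum is read as $n^2$.
\end{theorem}
\begin{proof}
We combine independent copies of the lift.

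\paragraph{Reduction description.}
Let $N$ be the largest integer with $4WN\le n$ and $3200N^2\eps\le1$. Then $N=\Theta(\min\{n,1/\sqrt\eps\})$. Let $q=\lfloor n/(4WN)\rfloor$. The players split an instance of set disjointness on $qN^2=\Omega(nN)$ elements into $q$ pieces, and build the lift for each piece. The input graph is the disjoint union of these lifts, padded with isolated vertices.

\paragraph{Reduction correctness.}
By the Cauchy--Schwarz inequality, the maximum density of a disjoint union is the largest maximum density of its parts. \cref{lemma:gap,lemma:lift} then give $\rho^*\le D$ if the players' sets are disjoint. If they intersect, then
\[
(1-\eps)\rho^*\ge\left(1-\frac1{3200N^2}\right)\left(1+\frac1{1536N^2}\right)D>D .
\]
So comparing the output value with $D$ decides disjointness. If the output is a pair of sets, the players can compute its density with $O(n)$ further bits.

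\paragraph{Communication and memory.}
The protocol must therefore use $\Omega(nN)-O(n)$ bits. This is $\Omega(nN)$ once $\eps_0$ is small enough and $n$ is large enough. For a streaming algorithm, place Alice's arcs before Bob's. The players simulate $p$ passes by sending the memory $2p-1$ times, which proves the second claim.
\end{proof}

\end{document}
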